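# Stable primes, cyclic towers, and a lower bound for arboreal Galois groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a number field, let $f\in K(X)$ have degree $d\ge2$, and let $a\in K$. Write $f^n$ for the $n$-th iterate and put $T_n=f^{-n}(a)$. A prime of $K$ is *stable* for $(f,a)$ if, for every $n$, the numerator of $f^n(X)-a$ reduces to an irreducible polynomial of degree $d^n$. A point is *wandering* if its forward orbit is infinite. *Multiplicity* means local degree.

### Previous results

König [K, Conjecture 1.7] conjectures that the stable primes of every postcritically infinite polynomial have density zero. The best unconditional results I know are his. He proves density zero in the following cases:

* A wandering critical point has multiplicity divisible by a prime not dividing $d$. This is his main theorem, Theorem 1.1. It covers 100% of polynomials of each odd degree.
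* $f$ is a postcritically infinite polynomial that is unicritical or of prime degree (Theorem 1.2, Corollary 1.3).
* $f$ has certain other special ramification patterns, as in his Theorem 1.6.

Mérai–Ostafe–Shparlinski [MOS], sharpened quantitatively by Ostafe–Shparlinski, treat polynomials whose derivative is a square times a linear factor. Ferraguti [F] and König–Neftin–Rosenberg [KNR] obtain density zero when the specialized Galois groups are known to be large. I know of no later result superseding these, although I could not search the literature. The ramification criteria above do not apply to a general polynomial of even degree $d\geq4$.

### New results

A *factor* of $f$ is a map $g$ of degree at least 2 with $f=P\circ g\circ Q$ over $K$. If $f$ is a polynomial, we take $P,g,Q$ to be polynomials. A critical point $c$ of $g$ is called *wandering* if $P(g(c))$ is wandering for $f$. The case $g=f$ is allowed.

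**Theorem 1.** *The stable primes of $(f,a)$ have density zero in each of the following cases.*

* **(A)** *Some factor $g$ has a wandering critical point whose multiplicity does not divide $\deg g$.*
* **(B)** *$f$ is a polynomial, and some factor of prime degree has a wandering critical point.*
* **(C)** *$f$ is a polynomial, $a$ is wandering, and $f$ has an indecomposable factor of degree at least $348$ that is not linearly related over $\overline K$ to a power or a Chebyshev polynomial.*
* **(D)** *$f$ is a polynomial integral at a prime $\mathfrak p$, and $f\bmod\mathfrak p$ has degree $d'\ge2$ divisible by a prime not dividing $d$.*

Part (A), already with $g=f$, strictly strengthens König's Theorems 1.1 and 1.6. Part (C) is the main result. It assumes nothing about critical orbits, so it also applies to postcritically finite maps.

**Corollary 2.**

1. *König's conjecture holds, for every $a$, for all compositions of polynomials of prime degree.*
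2. *It holds for every postcritically infinite polynomial with no indecomposable factor of composite degree below $348$, except possibly at the finitely many preperiodic $a\in K$. This includes all indecomposable polynomials of degree at least $348$, and all polynomials whose degree has no prime factor below $19$.*
3. *For every $d\ge3$, even or odd, 100% of the integer polynomials of degree $d$, ordered by height, have density zero of stable primes for all $a$ simultaneously.*

For example, (A) covers $X^4(X^2+X+1)+1$, (B) covers $(X^3+1)^3+2$, and (C) covers $X^d+X+1$ for even $d\ge348$, each for all $a\in\mathbb Q$.

I do not prove the full conjecture. Small indecomposable factors of composite degree, and preperiodic base points, remain open when (A), (B) and (D) do not apply.

Section 2 shows that positive density forces a tower of cyclic extensions after a finite base change. Sections 4 and 5 prove an unconditional lower bound for Galois groups that is incompatible with such a tower.

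## 2. Towers with many inert primes

Call a finite extension a *cyclic tower* if it is a succession of cyclic extensions of prime degrees $p_1,\dots,p_r$. If its degree is $D$, then:

* **(2.1)** all its ramification indices divide $D$;
* **(2.2)** its Galois closure has degree at most $\prod_i p_i^{p_1\cdots p_{i-1}}\le 2^{D-1}$, since $p\le2^{p-1}$.

**Theorem 3.** *Let $K=E_0\subset E_1\subset\cdots$ be number fields with $[E_n:E_{n-1}]\le D$ for all $n$. Suppose the primes of $K$ inert in every $E_n$ have positive upper density. Then there is a finite extension $L/K$ such that, for all $n$, $[LE_n:L]=[E_n:K]$ and $LE_n/LE_{n-1}$ is a cyclic tower.*

The conclusion of Step 2 below is due to König; see [K, Proposition 2.1].

*Proof.* Refine the tower so that its steps are nontrivial and have no intermediate fields. Put $e_n=[E_n:E_{n-1}]$. The sets $X_n=\operatorname{Hom}_K(E_n,\overline K)$ are the levels of a tree. The stabilizer of a vertex in $G_K=\operatorname{Gal}(\overline K/K)$ acts primitively on its children. Let $G_n$ be the image of $G_K$ on $X_n$, and let $N_n=\ker(G_n\to G_{n-1})$.

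Let $\Omega\subset G_K$ consist of the elements acting as full cycles on every $X_n$. By Chebotarev's theorem, its Haar measure $\mu(\Omega)$ is positive.

**Step 1. There are $\sigma\in\Omega$ and $n_0$ such that $\sigma N_n$ consists of full cycles for all $n>n_0$.**

A full cycle $\tau\in G_n$ generates its own centralizer, so $|C_{N_n}(\tau)|=e_n$. Its $N_n$-conjugacy class therefore fills exactly $1/e_n$ of $\tau N_n$. Hence, in a coset not consisting entirely of full cycles, a proportion of at least $1/D$ are not full cycles.

If $c_n$ is the proportion of full cycles in $G_n$, it follows that
$$\mu\{\sigma\in\Omega:\ \sigma N_n\text{ does not consist of full cycles}\}\le D(c_{n-1}-c_n).$$
The right side is summable, so Borel–Cantelli applies.

**Step 2. For $n>n_0$, $e_n$ is a prime $p$ and $N_n$ is an elementary abelian $p$-group.**

Let $\Pi$ be a Sylow $q$-subgroup of $N_n$. By the Frattini argument, some element of $\sigma N_n$ normalizes $\Pi$. This element is a full cycle, so all $\Pi$-orbits have the same size, which divides $e_n$. Thus every prime divisor of $|N_n|$ divides $e_n$.

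Let $\overline N$ be the group induced by $N_n$ on the children of one vertex. It contains an $e_n$-cycle and is normal in a primitive group $\Gamma$.

Suppose $e_n$ is composite. By Schur's theorem, a primitive group of composite degree containing a full cycle is doubly transitive. So a point stabilizer of $\overline N$ has orbits of equal size on the other $e_n-1$ points. This size divides $e_n-1$ and $|\overline N|$, so it is 1. Then $\overline N$ is regular and cyclic. Its subgroups of prime order are normal in $\Gamma$ and intransitive, contradicting primitivity.

Thus $e_n=p$, and $\overline N$ is a $p$-subgroup of $S_p$. The claim follows.

**Step 3. For every prime $q$ and every $n\ge n_0$, $\sigma$ normalizes a Sylow $q$-subgroup of $U_n=\ker(G_n\to G_{n_0})$.**

We use induction, the case $n=n_0$ being trivial. Let $R\le U_n$ be the preimage of a Sylow $q$-subgroup of $U_{n-1}$ normalized by $\sigma$. Put $N=N_n$. If $q=e_n$, then $R$ is the required subgroup.

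Otherwise $R=N\rtimes\Pi$, with $\Pi$ a Sylow $q$-subgroup of $U_n$. Some $\tau\in N\sigma$ normalizes $\Pi$, and $\tau$ is a full cycle. Coprime action gives a $\tau$-invariant decomposition
$$N=C_N(\Pi)\times[N,\Pi].$$
The elements of $C_N(\tau)$ are powers of $\tau$. They normalize $\Pi$ and lie in $N$, so they centralize $\Pi$. Consequently $w\mapsto w\tau w^{-1}\tau^{-1}$ is an automorphism of $[N,\Pi]$.

We can therefore write $\sigma=w(c\tau)w^{-1}$ with $c\in C_N(\Pi)$ and $w\in[N,\Pi]$. Then $\sigma$ normalizes $w\Pi w^{-1}$.

**Step 4. Conclusion.**

Let $n>n_0$, $p=e_n$ and $q\neq p$. By Step 3 and conjugacy, each Sylow $q$-subgroup $\Pi$ of $U_n$ has orbits of a single size $s$ on $X_n$, and of a single size $s'$ on $X_{n-1}$. For $x\in X_{n-1}$, all orbits of $\Pi_x$ on the children of $x$ have size $s/s'$. This is a power of $q$ dividing $p$, so it is 1. Hence $(U_n)_x$ induces a $p$-group on these children.

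Let $G'\le G_K$ be the preimage of $\langle\sigma\rangle\le G_{n_0}$, and let $L$ be its fixed field. Since $\sigma\in G'$, the degrees are preserved. The extension $LE_{n_0}/L$ is cyclic. An element of $G'$ fixing a vertex of level at least $n_0$ acts trivially on $X_{n_0}$. So $LE_n/LE_{n-1}$ is cyclic of prime degree for $n>n_0$. ∎

## 3. Proofs of (A), (B) and (D)

We may assume that a stable prime exists. Then all the fibres $T_n$ are irreducible over $K$, and $a$ is not postcritical. Choose $\alpha_n\in T_n$ with $f(\alpha_{n+1})=\alpha_n$. Stable primes are inert in every subfield of every $K(\alpha_n)$.

As in [K], we use the following published result.

**Lemma 4** ([B+, Lemma 12]; see [K, Lemma 2.5]). *Suppose $a$ is not postcritical and $b\in\mathbb P^1(K)$ is wandering. Let $q$ be a prime number and $S$ a finite set of primes. For infinitely many $n$ there is $\mathfrak p\notin S$ such that $\operatorname{ord}_{\mathfrak p}(f^n(b)-a)$ is positive and prime to $q$.*

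### Proof of (A)

Suppose the upper density is positive. Put $y_n=Q(\alpha_{n+1})$ and $x_n=g(y_n)$. Apply Theorem 3 to the tower
$$\cdots\subset K(\alpha_n)\subset K(x_n)\subset K(y_n)\subset K(\alpha_{n+1})\subset\cdots$$
to obtain $L$. Let $c$ be a wandering critical point of $g$ of multiplicity $e$, and let $q^i$ be a prime power dividing $e$. We show that $q^i\mid\deg g$.

After coordinate changes over $K$, we have $a=0$, and both $c$ and $u=g(c)$ are finite. Over $L'=L(c)$, write
$$g(Y)-u=(Y-c)^e g_1(Y)/g_2(Y),\qquad g_1(c)g_2(c)\neq0.$$
Choose a finite set $S$ of primes of $L'$ outside which the following hold: $L'/L$ is unramified; $f$ and $P$ have good reduction; $c,u,g_1,g_2$ are integral; and $g_1(c)g_2(c)$ is a unit.

Lemma 4 gives $n$ and $\mathfrak p\notin S$ with $\operatorname{ord}_{\mathfrak p}f^n(P(u))$ positive and prime to $q$. By good reduction, the primitive numerator of $f^n\circ P$ has this same valuation at $u$. So one of its primitive irreducible factors $\rho$ over $L'_{\mathfrak p}$ has $\operatorname{ord}_{\mathfrak p}\rho(u)$ positive and prime to $q$. The roots of $\rho$ are then integral, and we may take $\rho$ monic.

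Let $x$ be a root of $\rho$. Since $\rho(u)$ is the norm of $u-x$, the normalized valuation of $x-u$ in $L'_{\mathfrak p}(x)$ is positive and prime to $q$. The equation $g(y)=x$ has a solution $y\equiv c$, and $|y-c|^e=|x-u|$. Thus $q^i$ divides the ramification index of $L'_{\mathfrak p}(y)/L'_{\mathfrak p}(x)$.

As $L'/L$ is unramified at $\mathfrak p$, this is also a ramification index of $L(y)/L(x)$. The pair $(x,y)$ is $L$-conjugate to $(x_n,y_n)$, so (2.1) gives $q^i\mid\deg g$. ∎

### Proof of (B)

By (A), we may assume that the multiplicity equals $p=\deg g$. Absorbing linear maps into $P$ and $Q$, we have $g=X^p$, and $b=P(0)$ is wandering. Put $K'=K(T_1,\zeta_p)$. For $\alpha\in T_1$, let $\beta_n(\alpha)$ be the product of the roots of $f^n\circ P-\alpha$. With $\operatorname{lc}$ denoting the leading coefficient,
$$\beta_n(\alpha)=\pm\,(f^n(b)-\alpha)/\operatorname{lc}(f^n\circ P).$$

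For every $N$ there are $n_1,\dots,n_N$ such that the $dN$ elements $\beta_{n_i}(\alpha)$ are independent in $K'^*/K'^{*p}$. To choose the next index, let $S$ contain the primes that ramify in $K'$, the primes at which $f$ or $P$ has bad reduction or $f-a$ is not integral and separable, and the primes below those where an earlier $\beta$ is not a unit. Lemma 4 gives $n$ and $\mathfrak q\notin S$ with $\operatorname{ord}_{\mathfrak q}(f^{n+1}(b)-a)$ positive and prime to $p$. At each prime of $K'$ over $\mathfrak q$, exactly one $\beta_n(\alpha)$ is a nonunit, and it has this valuation. Every $\alpha$ occurs, by transitivity. This proves independence.

Let $K''$ be obtained from $K'$ by adjoining $p$-th roots of these elements. It is Galois over $K$, and
$$V=\operatorname{Gal}(K''/K')=\bigoplus_{\alpha\in T_1}\mu_p^N.$$

Consider a stable prime with residue field $\mathbb F_q$, excluding finitely many. For every root $x$ of a reduced polynomial $f^n\circ P-a$, the polynomial $X^p-x$ is irreducible over $\mathbb F_q(x)$. Taking $n=0$ shows that $\zeta_p\in\mathbb F_{q^d}$. Norms between finite fields containing $\zeta_p$ induce isomorphisms modulo $p$-th powers. So no $\beta_n(\alpha)$ is a $p$-th power in $\mathbb F_{q^d}$.

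A Frobenius element $\sigma$ therefore acts as a $d$-cycle on $T_1$, and $\sigma^d$ lies in $V$ with all coordinates nontrivial. Fix such a $\sigma$ and one $\alpha$. For $v\in V$,
$$(v\sigma)^d=\Big(\prod_{i<d}\sigma^iv\sigma^{-i}\Big)\sigma^d.$$
The $\alpha$-component of the product is a homomorphism $V\to\mu_p^N$. It is surjective, as one sees by taking $v$ supported at $\alpha$. So at most a proportion $(1-1/p)^N$ of each coset of $V$ can occur as Frobenius. Apply Chebotarev's theorem and let $N\to\infty$. ∎

### Proof of (D)

Write $f=\sum c_iX^i$, extend $|\cdot|_{\mathfrak p}$ to $\overline K$, and put $\varphi(r)=\max_{i\ge1}|c_i|r^i$. Since $d'<d$, either $a$ or one of its preimages has absolute value greater than 1.

If $|x|>1$, the Newton polygon gives $x'\in f^{-1}(x)$ with $\varphi(|x'|)=|x|$, and then $|x'|>1$. We have $\varphi(r)\ge r^{d'}$, with equality for $r>1$ close to 1. Hence there is a backward orbit $(x_n)$ of $a$ with $\log|x_n|=C(d')^{-n}$ for all large $n$, where $C>0$.

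For any finite $L/K$, the extensions $L(x_n)/L$ thus have ramification indices divisible by arbitrarily large powers of $d'$. If the upper density were positive, Theorem 3 and (2.1) would give an $L$ for which these indices divide $d^n$. This is a contradiction. ∎

## 4. An inequality for inverse branches

Proposition 5 below is a relative of the arithmetic Hodge index inequalities used by Bost and Bost–Charles, and of the holonomy bounds of Calegari–Dimitrov–Tang. We prove it directly. The proof uses an interpolation determinant in the style of Laurent, and a polynomial basis like the one in M. Baker's work on dynamical Green's functions.

In Sections 4 and 5, $f$ is a polynomial, $a$ is wandering, and every $f^n-a$ is irreducible over $K$. Elements of $T_n$ are *vertices of level $n$*. Their heights are uniformly bounded.

Fix a finite set $S$ of places containing the archimedean ones and those of residue characteristic at most $d$. Enlarge it so that, outside $S$, both $f$ and $a$ are integral and both $\operatorname{lc}(f)$ and $f(a)-a$ are units. Places not over $S$ are *good*. Constants $C$ and constants in $\ll$ depend only on $K,f,a,S$.

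We work in a sufficiently large number field $E$. Absolute values extend the usual ones on $\mathbb Q$ and carry the weights $\omega_v=[E_v:\mathbb Q_v]/[E:\mathbb Q]$. Write $h$ for the absolute logarithmic height.

### Branches

Fix $\ell\ge1$ and put $F=f^\ell$. For a vertex $x$, each $z\in F^{-1}(x)$ determines a *branch* $z(t)\in K(z)[[t-x]]$, with $F(z(t))=t$ and $z(x)=z$. Put
$$r_v(x)=\min_{z\in F^{-1}(x)}\min(1,|F'(z)|_v)^2.$$
The chain rule gives $h(F'(z))\ll\ell$. Hence
$$\sum_v\omega_v\log(1/r_v(x))\ll\ell d^\ell.\tag{4.1}$$

*Good places.* Put $\eta=F'(z)$. Then $F(z+\eta Z)=x+\eta^2(Z+\cdots)$ with integral coefficients, so $z(x+\eta^2w)\in z+\eta w\mathcal O_v[[w]]$. Thus all branches converge and are bounded by 1 on the disc $|t-x|_v<r_v(x)$, and $|F'(z(t))|_v$ is constant there. If another vertex $x'$ lies in this disc, the branches at $x$ re-expand to the branches at $x'$, and $r_v(x')=r_v(x)$.

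*Places over $S$.* For $x\in T_n$ and suitable $C$, all branches converge, and $|f^n(t)-a|_v\le1$, on the disc
$$|t-x|_v\le\rho_v(x):=\exp(-C(n+\ell))\,r_v(x).\tag{4.2}$$
Indeed, the vertices form a bounded set, and $f$ is Lipschitz on its 1-neighbourhood. So $f^i$ maps the disc of radius $\exp(-Ci)$ about a vertex of level at least $i$ into the unit disc about its image. Now use the quantitative inverse function theorem: an analytic self-map of the unit disc fixing 0, with derivative $\eta\ne0$ there, has an inverse branch on $|t|\le|\eta|^2/8$.

### Germs

A *germ* $\gamma$ consists of a vertex $x_\gamma$, of level $n_\gamma$, and a tuple $\mathbf y_\gamma$ of power series, each of which is an integer polynomial in the branches at $x_\gamma$. Its *degree* is $[\overline K(t,\mathbf y_\gamma):\overline K(t)]$.

Two germs are *linked* at a good place $v$ if $|x_\gamma-x_{\gamma'}|_v<r_v(x_\gamma)$ and their tuples define the same function on that disc. This is an equivalence relation. For distinct germs, put
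$$I(\gamma,\gamma')=\sum_{v\text{ linking }\gamma,\gamma'}\omega_v\log\frac{r_v(x_\gamma)}{|x_\gamma-x_{\gamma'}|_v}\ \ge0.$$

**Proposition 5.** *Consider finitely many germs of degree at least $\Delta$ and level at most $n$, with weights $\lambda_\gamma>0$. Then*
$$\sum_{\{\gamma,\gamma'\}}\lambda_\gamma\lambda_{\gamma'}I(\gamma,\gamma')\ll(n+\ell d^\ell)\sum_\gamma\lambda_\gamma^2+\frac1\Delta\Big(\sum_\gamma\lambda_\gamma\Big)\Big(\sum_\gamma\lambda_\gamma d^{-n_\gamma}\Big).$$

*Proof.* Linked germs satisfy the same algebraic relations over $\overline K(t)$. It therefore suffices to treat germs having the same relations, and then add the inequalities. Such germs are distinct points of one smooth irreducible projective curve, and $t-x_\gamma$ is a local parameter at $\gamma$. We may assume that the curve has degree exactly $\Delta$ over the $t$-line, and that $\sum\lambda_\gamma=1$.

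Let $N\to\infty$. In this proof, constants in $O(\cdot)$ may depend on everything except $N$.

Choose monomials $u_1,\dots,u_\Delta$ in $\mathbf y$ forming a basis of the function field over $\overline K(t)$. For $i=\sum i_sd^s$ written in base $d$, put $b_i(t)=\prod_s(f^s(t))^{i_s}$, a polynomial of degree $i$. The $\Delta N$ functions $u_sb_i$ with $0\le i<N$ are linearly independent.

A nonzero linear combination of them has at most $\Delta N+O(1)$ poles, and hence at most that many zeros. Choose positive integers $m_\gamma=\Delta N\lambda_\gamma+O(1)$ whose sum exceeds this bound. Form the matrix $J$ with one column for each function, listing its first $m_\gamma$ Taylor coefficients at each $\gamma$. It has full column rank. Let $\mathcal D\ne0$ be a maximal minor. Only $O(1)$ rows are omitted.

*Places over $S$.* On the disc (4.2) about $x_\gamma$, we have $\log^+|f^s(t)|_v\le Cd^{s-n_\gamma}$ for $s\ge n_\gamma$. Each of our functions is therefore bounded there by $\exp(CNd^{-n_\gamma}+O(1))$. Cauchy's estimates give
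$$\log|\mathcal D|_v\le\sum_\gamma\Big(\frac{m_\gamma^2}{2}\log\frac1{\rho_v(x_\gamma)}+CNm_\gamma d^{-n_\gamma}\Big)+O(N\log N).\tag{4.3}$$

*Good places.* Consider one linking class, with disc $|t-x|_v<r$. Write $t=x+\pi w$ with $|\pi|_v=r$, and let $w_\gamma$ correspond to $x_\gamma$. On this class, each of our functions is a single series in $\mathcal O_v[[w]]$. By Weierstrass division by $\prod(w-w_\gamma)^{m_\gamma}$, its relevant Taylor coefficients are those of an integral polynomial of degree less than $\sum m_\gamma$. Here the product and sum run over the class.

Thus $J=VJ'$, where $J'$ is integral and $V$ is square and block diagonal. Each block is a confluent Vandermonde matrix whose rows of derivative order $i$ are multiplied by $\pi^{-i}$. Its determinant has absolute value
$$\prod_\gamma r^{-m_\gamma(m_\gamma-1)/2}\prod_{\{\gamma,\gamma'\}}\big(|x_\gamma-x_{\gamma'}|_v/r\big)^{m_\gamma m_{\gamma'}}.$$

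By Hermite's interpolation formula, the entries of $V^{-1}$ have absolute value at most $\exp(O(N))$. By Jacobi's complementary minor identity, every minor of $V$ omitting $O(1)$ rows and columns is then at most $|\det V|_v\exp(O(N))$. The Cauchy–Binet formula yields
$$\log|\mathcal D|_v\le\sum_\gamma\frac{m_\gamma^2}{2}\log\frac1{r_v(x_\gamma)}-\sum_{\{\gamma,\gamma'\}\text{ linked}}m_\gamma m_{\gamma'}\log\frac{r_v(x_\gamma)}{|x_\gamma-x_{\gamma'}|_v}+O(N).\tag{4.4}$$

Outside a finite set of places independent of $N$, all radii are 1, no distinct germs are linked, and $|\mathcal D|_v\le1$. No error term is needed at those places.

Sum (4.3) and (4.4) with the weights $\omega_v$, and use the product formula, (4.1) and (4.2). Dividing by $(\Delta N)^2$ and letting $N\to\infty$ gives the inequality. ∎

## 5. A lower bound for Galois groups

Write $\operatorname{Mon}(F)=\operatorname{Gal}(F(X)-t/\overline K(t))$. Say that $f$ has *property $M_\nu$* if it has a right composition factor $g$ of degree $\nu$ such that, for every $k\ge1$, the group $\operatorname{Mon}(f^k)$ contains the full product $A_\nu^{d^k/\nu}$ of the alternating groups on the fibres of $g$.

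**Theorem 6.** *Keep the assumptions of Section 4, and suppose $f$ has property $M_\nu$ with $\nu\ge348$. For every sufficiently large $k$, some vertex $x$ satisfies*
$$[K(f^{-k}(x)):K(x)]>2^{d^k}.$$

The proof studies the primes dividing $f^j(a)-a$. Modulo such a prime, the tree contains a copy of itself $j$ levels higher. If the Galois groups are small, Proposition 5 forces most of these primes to be small. This step is in the spirit of the irreducibility theorems of Sprindžuk, Bombieri and Dèbes. At a small prime, Frobenius must move many vertices of low level. It acts in the same way on both copies of the tree, which produces more links than Proposition 5 allows.

*Proof.* Suppose that, for arbitrarily large $k$, all these degrees are at most $H:=2^{d^k}$. Limits below are taken along such $k$. Put
$$\Delta=(\nu!/2)^{d^k/\nu}.$$
Stirling's bound gives $(\nu!/2)^{1/\nu}>\nu/2.7183>2^7$. Fix $\varepsilon>0$, independent of $k$, with $\Delta\ge H^{7+6\varepsilon}$. Put $\Lambda=H^{1+\varepsilon}$.

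By the prime number theorem, for large $k$ there is a prime number $j$ such that $W=d^j$ satisfies
$$H^{6+5\varepsilon}\le W\le H^{6+6\varepsilon}.$$
In particular, $HW\le\Delta$ and $j\ll d^k$.

For each good prime $\mathfrak p$ of $K$, fix an extension of its absolute value to $\overline K$. For disjoint sets of germs $A$ and $B$, let $I(A,B)$ be the sum of $I(\gamma,\gamma')$ over $A\times B$. If both sets are $G_K$-stable, all places over $\mathfrak p$ contribute equally. We can then compute $I(A,B)$ from the chosen extensions, with the weights $\omega_{\mathfrak p}$ of $K$.

**Step 0. The primes dividing $b=f^j(a)-a$.**

For good $\mathfrak p$, define its weight to be
$$w_{\mathfrak p}=\omega_{\mathfrak p}\log(1/|b|_{\mathfrak p})=\frac{\operatorname{ord}_{\mathfrak p}(b)\log N\mathfrak p}{[K:\mathbb Q]}.$$
We claim that
$$\sum_{\mathfrak p}w_{\mathfrak p}\asymp W.\tag{5.1}$$
We have $h(1/b)=W\hat h_f(a)+O(1)$, and the canonical height $\hat h_f(a)$ is positive. It remains to see that places in $S$ contribute $o(W)$, which is Silverman's standard argument.

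For fixed $i$, the number $b$ is the value of the separable polynomial $f^i-a$ at $f^{j-i}(a)$. Roth's theorem, in its form for arbitrary places, gives
$$\log^+(1/|b|_v)\ll h(f^{j-i}(a))+O_i(1)\ll d^{-i}W+O_i(1).$$
Since $i$ is arbitrary, (5.1) follows.

Now let $w_{\mathfrak p}>0$. Since $j$ is prime and $f(a)-a$ is a unit, $a$ has exact period $j$ modulo $\mathfrak p$. The multiplicities $e_i$ of the reduced map along this cycle satisfy $\sum(e_i-1)\le d-1$. So at most $\prod e_i\le2^d$ elements of $T_j$ are congruent to $a$.

As $|b|=\prod_{\alpha\in T_j}|a-\alpha|$, some $\alpha_{\mathfrak p}\in T_j$ satisfies
$$|\alpha_{\mathfrak p}-a|\le|b|^\kappa,\qquad[K_{\mathfrak p}(\alpha_{\mathfrak p}):K_{\mathfrak p}]\le2^d,\qquad\text{where }\kappa=2^{-d}.\tag{5.2}$$

**Step 1. The primes with $w_{\mathfrak p}>\Lambda$ have total weight $o(W)$.**

Call these primes *heavy*, and let $W'$ be their total weight. There are $\ll W/\Lambda$ of them.

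Take $\ell=k$. An ordering of all the branches at a vertex is a germ of degree $|\operatorname{Mon}(f^k)|\ge\Delta$. Let $A$ be the $G_K$-orbit of one such germ at level $j$. By irreducibility, $A$ contains the same number $H_0\le H$ of germs at each vertex of $T_j$. So $|A|=H_0W$.

For each heavy $\mathfrak p$ with $|\alpha_{\mathfrak p}-a|<r_{\mathfrak p}(a)$, re-expand at $a$ the $H_0$ germs of $A$ based at $\alpha_{\mathfrak p}$. Let $B$ be the union of the $G_K$-orbits of all the resulting orderings. Each orbit has at most $H$ elements, so
$$|B|\ll H_0HW/\Lambda=H_0WH^{-\varepsilon}.$$
By construction, (5.2) and (4.1),
$$I(A,B)\ge H_0\sum_{\mathfrak p\text{ heavy}}\omega_{\mathfrak p}\log^+\frac{r_{\mathfrak p}(a)}{|\alpha_{\mathfrak p}-a|}\ge H_0(\kappa W'-Ckd^k).$$

Apply Proposition 5 with $\lambda=1$ on $A$ and $\lambda=H^{\varepsilon/2}$ on $B$. It gives
$$H^{\varepsilon/2}I(A,B)\ll kd^kH_0W+(H_0W)^2/\Delta\ll kd^kH_0W.$$
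Hence $W'\ll kd^k(1+WH^{-\varepsilon/2})=o(W)$.

**Step 2. Frobenius moves many vertices at some level $m\ll\Lambda$.**

Call $x\in T_m$ *simple* at $\mathfrak p$ if $(f^m)'(x)$ is a unit. Simple vertices of one level have distinct reductions, and ancestors of simple vertices are simple. Call $x$ *regular* if all elements of $f^{-(k+1)}(x)$ are simple.

The element $\prod_{z\in T_{3k}}(f^{3k})'(z)\in K^*$ has height $\ll kd^{3k}$. So only $\ll kd^{3k}$ good primes have a nonsimple vertex at level $3k$. Let $\mathcal P$ consist of the other good primes with $0<w_{\mathfrak p}\le\Lambda$. Since $kd^{3k}\Lambda=o(W)$, Step 1 and (5.1) give
$$\sum_{\mathfrak p\in\mathcal P}w_{\mathfrak p}\gg W.$$

For $\mathfrak p\in\mathcal P$, let $\mathbb F_q$ be the residue field of $K_{\mathfrak p}(\alpha_{\mathfrak p})$. By (5.2), $\log q\ll\Lambda$. Choose $M\ll\Lambda$, independent of $\mathfrak p$, with $d^M\ge4q$.

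Take a uniformly random path from $a$ to level $M$. Suppose $x$ is its first nonregular vertex. Then $x$ has level at least $2k$. Its parent is regular, so $x$ is simple, and $\bar x=\bar f^{k+1}(c)$ for a root $c$ of $\bar f'$. There are at most $d-1$ such $x$ at each level. The probability that the path contains a nonregular vertex is therefore at most
$$\sum_{m\ge2k}(d-1)d^{-m}\le1/4.$$
The probability that its endpoint is simple and reduces into $\mathbb F_q$ is at most $q/d^M\le1/4$.

Let $\mathcal E_m(\mathfrak p)$ be the set of regular $x\in T_m$ that reduce into $\mathbb F_q$ and have a child that does not. We have shown that
$$\sum_{m<M}d^{-m}|\mathcal E_m(\mathfrak p)|\ge1/2.$$
Summing over $\mathcal P$, we find one $m<M$ with
$$\sum_{\mathfrak p\in\mathcal P}w_{\mathfrak p}|\mathcal E_m(\mathfrak p)|\gg Wd^m/\Lambda.\tag{5.3}$$

**Step 3. The contradiction.**

Now take $\ell=k+1$. A *matching* at a vertex $x$ is a bijection $\tau:f^{-k}(y)\to f^{-k}(y_1)$ induced by an element of $G_K$, where $y\ne y_1$ are children of $x$. For given $y,y_1$ there are at most $H$ of them. So there are at most $d^2H$ matchings at $x$.

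Attach to a matching the germ at $x$ whose tuple lists the coefficients of
$$\prod_{z\in f^{-k}(y)}\big(U-z(t)-V\cdot(\tau z)(t)\big),$$
viewed as a polynomial in $U$ and $V$. By unique factorization, this polynomial determines the bijection.

By property $M_\nu$, the group $\operatorname{Mon}(f^{k+1})$ has a subgroup of order $\Delta$ supported on the branches belonging to $f^{-k}(y_1)$. This subgroup carries the bijection to $\Delta$ different bijections. The germ therefore has degree at least $\Delta$.

Let $A$ and $B$ be the sets of all matching germs at levels $m+j$ and $m$, respectively. They are $G_K$-stable, with $|A|\ll HWd^m$ and $|B|\ll Hd^m$.

Let $\mathfrak p\in\mathcal P$ and $x\in\mathcal E_m(\mathfrak p)$. By Hensel's lemma, $K_{\mathfrak p}(\alpha_{\mathfrak p})$ contains $x$, and also a root $x'\in T_{m+j}$ of $f^m(X)-\alpha_{\mathfrak p}$ with
$$|x'-x|=|\alpha_{\mathfrak p}-a|\le|b|^\kappa.$$
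Let $\phi$ be a lift of Frobenius over this local field. It fixes $x$ and $x'$, and it moves the reduction of some child $y$ of $x$.

Since $x$ is regular, $r_{\mathfrak p}(x)=1$. Re-expansion sends each $z\in f^{-(k+1)}(x)$ to the unique element of $f^{-(k+1)}(x')$ with the same reduction. This correspondence respects the tree structure and commutes with $\phi$. So the matching induced by $\phi$ on $f^{-k}(y)$ is linked to a matching at $x'$. By (5.3),
$$I(A,B)\ge\kappa\sum_{\mathfrak p\in\mathcal P}w_{\mathfrak p}|\mathcal E_m(\mathfrak p)|\gg Wd^m/\Lambda.$$

Apply Proposition 5 with $\lambda=1$ on $A$ and $\lambda=W^{1/2}$ on $B$. Since $m+j+\ell d^\ell\ll\Lambda$, it gives
$$W^{1/2}I(A,B)\ll\Lambda HWd^m+\frac{(HWd^m)(HW^{1/2})}{\Delta}.$$
Comparing the two bounds, we obtain
$$1\ll\frac{\Lambda^2H}{W^{1/2}}+\frac{\Lambda H^2}{\Delta}\le H^{-\varepsilon/2}+H^{-4}.$$
This is false for large $k$. ∎

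## 6. Proofs of (C) and Corollary 2

We use three known results.

* **Müller [M]**, relying on the classification of finite simple groups. An indecomposable complex polynomial of degree $\nu>31$, not linearly related to a power or a Chebyshev polynomial, has monodromy group $A_\nu$ or $S_\nu$.
* **Ritt's second theorem** (see [Z]). Suppose $A\circ B=C\circ D$ for complex polynomials, where $\deg A=\deg D>1$ is coprime to $\deg B>1$. Then $B$ is linearly related to a power, a Chebyshev polynomial, or a polynomial $X^sR(X^{\deg A})$.
* **Scott's lemma.** A subdirect product of finitely many nonabelian finite simple groups is a direct product of full diagonal subgroups.

Recall also that the right factors of a polynomial correspond to the block systems of its monodromy group. That group contains a full cycle, coming from infinity. Each block system is therefore the orbit partition of a subgroup of this cyclic group, and is determined by its block size. In particular, a monic right factor with constant term 0 is determined by its degree, and so is defined over the ground field.

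The next lemma is close in spirit to the large-kernel theorems of [KNR].

**Lemma 7.** *Suppose $f\in K[X]$ has a factor $g$ with monodromy group $A_\nu$ or $S_\nu$, where $\nu=\deg g\ge7$. Then some iterate decomposes over $K$ as $f^r=F\circ F^*$, where $F^*\circ F$ has property $M_\nu$.*

*Proof.* Write $f=P\circ g\circ Q$ and put $\Phi_k=f^k\circ P\circ g$. In the generic fibre of $\Phi_k$, call the fibres of $g$ *blocks*. Let $N_k\le\operatorname{Mon}(\Phi_k)$ be the subgroup preserving every block.

The group $N_k$ contains a nontrivial power of the full cycle. So on each block it induces a nontrivial normal subgroup of $\operatorname{Mon}(g)$. Its commutator subgroup $N_k'$ is thus a subdirect product of copies of $A_\nu$. By Scott's lemma, $N_k'$ is a product of diagonal copies of $A_\nu$, each supported on a *cluster* of blocks. By transitivity, all clusters contain the same number $\delta_k$ of blocks.

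Call two points equivalent if they have the same stabilizer in $N_k'$. Every automorphism of $A_\nu$ comes from $S_\nu$, so each class consists of one point from each block of a cluster. The classes are the fibres of a right factor $h_k$ of degree $\delta_k$. The clusters are the fibres of a right factor
$$\tilde h_k\circ g=g_k\circ h_k,\qquad\deg\tilde h_k=\delta_k,\quad\deg g_k=\nu.$$

Classes and blocks are orbits of subgroups of one regular cyclic group, and they meet in at most one point. Hence $\gcd(\delta_k,\nu)=1$. If $\delta_k>1$, Ritt's theorem shows that $g$ is linearly related to $X^sR(X^{\delta_k})$ with $R$ nonconstant. Thus $\delta_k\le\nu$.

The generic fibre of $\Phi_{k+1}$ is a union of generic fibres of $\Phi_k$, and $N_{k+1}'$ acts on each through a subgroup of $N_k'$. So the classes can only grow with $k$. Since $\delta_k$ is bounded, there is $k_0$ such that we may take $h_k=h_{k_0}\in K[X]$ and $g_k=g_{k_0}$ for all $k\ge k_0$.

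Write $\Phi_{k_0}=F\circ h_{k_0}$, and put $F^*=h_{k_0}\circ Q$ and $r=k_0+1$. Then $f^r=F\circ F^*$, and $g_{k_0}$ is a right factor of $F$. For every $i\ge0$, the action of $N'_{k_0+i}$ on classes shows that $\operatorname{Mon}(f^i\circ F)$ contains the full product of the alternating groups on the fibres of $g_{k_0}$. This property passes to the right factor $(F^*\circ F)^k$ of $f^{rk}\circ F=F\circ(F^*\circ F)^k$. ∎

### Proof of (C)

Suppose the stable primes have positive upper density. By Müller's theorem and Lemma 7, we have $f^r=F\circ F^*$, where $\tilde f=F^*\circ F$ has property $M_\nu$ with $\nu\ge348$.

Put $\tilde\alpha_n=F^*(\alpha_{r(n+1)})$. Then $\tilde f(\tilde\alpha_{n+1})=\tilde\alpha_n$. The point $\tilde\alpha_0$ is wandering for $\tilde f$, because $F(\tilde f^n(\tilde\alpha_0))=f^{rn}(a)$.

Apply Theorem 3 to the tower $K\subset K(\tilde\alpha_0)\subset K(\tilde\alpha_1)\subset\cdots$, and put $\tilde K=L(\tilde\alpha_0)$. All the polynomials $\tilde f^n-\tilde\alpha_0$ are irreducible over $\tilde K$. By (2.2) and conjugacy, every vertex $x$ of their tree satisfies
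$$[\tilde K(\tilde f^{-k}(x)):\tilde K(x)]<2^{(\deg\tilde f)^k}\qquad\text{for all }k.$$
This contradicts Theorem 6. ∎

### Proof of Corollary 2

In a complete decomposition of a postcritically infinite polynomial, some factor has a wandering critical point, by the chain rule. If that factor has prime degree, (B) applies. This proves (1).

In the setting of (2), the factor otherwise has composite degree at least 348. Powers and Chebyshev polynomials of composite degree are decomposable, so (C) applies. There are only finitely many preperiodic points in $K$, by Northcott's theorem.

For (3), part (D) applies to all $a$, with $d'=d-1$, whenever some prime divides the coefficient of $X^d$ but not that of $X^{d-1}$. The polynomials having no such prime $p\le z$ have density
$$\prod_{p\le z}\Big(1-\frac{p-1}{p^2}\Big),$$
which tends to 0 as $z\to\infty$. ∎
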